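\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\restate}[2]{\medskip\noindent\textbf{Theorem~\ref{#1}.} \emph{#2}}

\title{Strong perfection of diamond-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is strongly perfect if each of its induced subgraphs has a stable set meeting all maximal cliques of that subgraph. We characterize the strongly perfect diamond-free graphs. They are exactly the diamond-free graphs with no odd cycle of length at least five, odd prism, eye mask, handcuff, or padlock as a clean subgraph, that is, as a subgraph obtained by deleting vertices and edge sets of maximal cliques. In particular, in this class it is enough to meet the maximal cliques of size two in every induced subgraph.

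We use the characterization to recognize strongly perfect diamond-free graphs in polynomial time. This settles a problem raised by Chiarelli, Mart\'inez-Barona, Milani\v c, Monnot, and Mur\v si\v c.
\end{abstract}

\section{Introduction}

\paragraph{Background and motivation.}
A stable set of a graph is \emph{strong} if it meets every inclusion-maximal clique, and a clique is \emph{strong} if it meets every inclusion-maximal stable set. Berge and Duchet~\cite{BD} called a graph \emph{strongly perfect} if all its induced subgraphs have strong stable sets. Two basic problems about this subclass of perfect graphs are to describe its obstructions and to recognize its members.

Obstructions are known for line graphs (Ravindra~\cite{R84}) and, more generally, for claw-free graphs (Wang~\cite{Wang}; see Chudnovsky and Dibek~\cite{CD} for a shorter proof). A list for all graphs, conjectured in 1990, turned out to be incomplete. Maffray found a further family (see~\cite{R99}), and Chudnovsky, Dibek, and Seymour~\cite{CDS} found several more. Some of the latter examples are \emph{diamond-free}, meaning that no four vertices induce exactly five edges.

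Perfect diamond-free graphs have been understood since the work of Tucker~\cite{Tucker}. Chiarelli et al.~\cite{CMMMM} studied strong cliques in diamond-free graphs. They showed that five natural problems stay intractable in this class, whereas one can test in linear time whether all maximal cliques are strong. (For general graphs, this last problem was recently proved {\sf co-NP}-complete~\cite{TYZ}.) They concluded with the problem of recognizing strongly perfect graphs, noting that its complexity was unknown even for diamond-free graphs.

\paragraph{Our contributions.}
We solve both the characterization problem and the recognition problem for diamond-free graphs. A subgraph $H$ of $G$ is \emph{clean} if every triangle of $G[V(H)]$ with an edge in $H$ has all its edges in $H$. Thus $H$ may have chords, provided that they form no triangle with an edge of $H$.

An \emph{obstruction} is a graph of one of the following five kinds. In items 2--4, the named cliques and paths are pairwise edge-disjoint, the graph is their union, and all its triangles lie in the named cliques. The parity of a path is that of its number of edges.
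\begin{enumerate}
\item An \emph{odd cycle} of length at least five.
\item An \emph{odd prism}: disjoint triangles $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and disjoint odd paths $P_i$ from $a_i$ to $b_i$, for $i=1,2,3$.
\item An \emph{eye mask}: a clique $\{p_1,q_1,p_2,q_2\}$ and disjoint odd paths $Q_i$ from $p_i$ to $q_i$, for $i=1,2$.
\item A \emph{handcuff}: triangles $T_i=\{p_i,q_i,v_i\}$ and disjoint odd paths $Q_i$ from $p_i$ to $q_i$, for $i=1,2$, and an odd path $P$ from $v_1$ to $v_2$. We require that $V(P)\cap V(Q_i)\subseteq\{p_i\}$ and that, if $p_i$ lies on $P$, the subpath of $P$ from $v_i$ to $p_i$ is odd.
\item A \emph{padlock}: the graph obtained from a handcuff in which $p_1\notin V(P)$ and $p_2$ is an interior vertex of $P$, by joining $p_1$ to all three vertices of $T_2$.
\end{enumerate}
The names in items 2--4 follow~\cite{CD}, although there the path $P$ of a handcuff avoids $p_1$ and $p_2$. Handcuffs in which it does not do so occur in~\cite{CDS}. Our main structural result is that the list is complete.

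\begin{theorem}\label{thm:main}
A diamond-free graph is strongly perfect if and only if none of its clean subgraphs is an obstruction.
\end{theorem}

Equivalently, one forbids as induced subgraphs the graphs obtained from obstructions by adding edges that form no triangle with an original edge. No obstruction can be omitted (Proposition~\ref{prop:minimal}).

An edge is \emph{flat} if it lies in no triangle. A first consequence of Theorem~\ref{thm:main} is that all maximal cliques other than flat edges can be ignored.

\begin{theorem}\label{thm:flat}
A diamond-free graph is strongly perfect if and only if every induced subgraph $H$ has a stable set meeting all flat edges of $H$.
\end{theorem}

The second consequence answers the question from~\cite{CMMMM}.

\begin{theorem}\label{thm:algo}
Strong perfection of a diamond-free graph can be tested in polynomial time.
\end{theorem}

The proof of Theorem~\ref{thm:main} starts from the analogue of Hall's theorem for balanced matrices, due to Conforti, Cornu\'ejols, Kapoor, and Vu\v skovi\'c~\cite{CCKV}. Conforti, Di Summa, and Zambelli~\cite{CDZ} applied that theorem to minimally infeasible set partitioning problems, and our first step, Lemma~\ref{lem:basic}(a), follows their point of view. What is particular to strong perfection is that deleting a vertex also removes the constraints given by its flat edges. Combined with Helly's theorem and parity arguments, this determines the minimal examples completely.

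For Theorem~\ref{thm:algo}, the difficulty is to find the paths of an obstruction simultaneously, so that they form no triangles with each other. We guess a bounded part of the obstruction and replace paths by shortest paths, a method used for pyramids and prisms in~\cite{CCLSV,MT}. Here it is justified by a separation property of holes (Lemma~\ref{lem:separation}). The remaining path is found by a test for balancedness.

\section{Preliminaries}

Graphs are finite and simple. Paths and cycles need not be induced, and a \emph{hole} is an induced cycle of length at least four. For a path $P$, we write $P[a,b]$ for its subpath between $a$ and $b$, and $P^*$ for its set of interior vertices. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them.

Let $G$ be diamond-free. A \emph{line} is a maximal clique with at least two vertices. Every edge lies in exactly one line, so two lines share at most one vertex. The lines of size two are the flat edges; the other lines are \emph{big}. A vertex set is \emph{exact on} a line if it contains exactly one of its vertices, and \emph{exact} if it is exact on all lines. The strong stable sets are precisely the exact sets containing all isolated vertices. The next statement is immediate from the definitions.

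\begin{fact}\label{fact:clean}
The clean subgraphs of a diamond-free graph $G$ are the graphs $H$ obtained by deleting some vertices and the edge sets of some lines. Such a graph $H$ is diamond-free, every line of $H$ is a line of $G[V(H)]$, and every clean subgraph of $H$ is clean in $G$.
\end{fact}

\begin{lemma}\label{lem:obstruction}
No obstruction has a stable set meeting all its flat edges.
\end{lemma}

\begin{proof}
Such a set contains exactly one end of each odd path of flat edges. This rules out odd cycles. In an odd prism, the set would contain three vertices of the two triangles, and in an eye mask two vertices of the clique. In a handcuff or a padlock, it would contain $p_i$ or $q_i$ for each $i$, and hence neither end of $P$.
\end{proof}

By a \emph{clean cycle} we mean a clean subgraph that is a cycle of length at least four. Equivalently, it is a cycle such that the line of each of its edges contains no third vertex of the cycle. We call a diamond-free graph \emph{balanced} if all its clean cycles are even. A balanced graph has no odd hole, so its triangle-free induced subgraphs are bipartite.

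A $0/1$ matrix is \emph{balanced} if no square submatrix of odd order has exactly two ones in every row and column. Since every triangle lies in a line, a diamond-free graph is balanced if and only if its line--vertex incidence matrix is. We use the following known results.

\begin{theorem}[\cite{CCKV}]\label{thm:hall}
If $A$ is a balanced matrix and $Ax=\mathbf 1$ has no $0/1$ solution, then there is a vector $y$ with entries in $\{-1,0,1\}$ such that $y^{\top}A\ge 0$ and $y^{\top}\mathbf 1<0$.
\end{theorem}

\begin{theorem}\label{thm:known}
Each of the following can be decided in polynomial time.
\begin{enumerate}
\item[(a)] Whether a $0/1$ matrix is balanced~\cite{CCR}.
\item[(b)] Whether a graph has an odd hole, the complement of a hole of length at least five, or an odd prism as an induced subgraph~\cite{MT}.
\end{enumerate}
\end{theorem}

The complement of $C_5$ is an odd hole, that of $C_6$ is an odd prism, and those of longer cycles contain diamonds. Hence, on balanced diamond-free graphs, (b) is a test for an induced odd prism.

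\section{A characterization of diamond-free strongly perfect graphs}\label{sec:char}

Call a diamond-free graph \emph{critical} if it has no exact set but all its proper clean subgraphs do. We show that every critical graph is an obstruction. A critical graph that is not balanced is an odd cycle of length at least five. Therefore, up to and including Lemma~\ref{lem:slack}, we fix a \emph{balanced} critical graph $H$.

A \emph{certificate} is an integer-valued function $y$ on the lines of $H$ such that $\sum_M y(M)<0$ and $s(x):=\sum_{M\ni x}y(M)\ge 0$ for every vertex $x$. For every vertex set $S$ we then have
\begin{equation}\label{eq:count}
\sum_M y(M)\,|S\cap M|=\sum_{x\in S}s(x)\ge 0 .
\end{equation}
By criticality, for each line $M$ some set is exact on all lines other than $M$. Applying~\eqref{eq:count} to this set shows that
\begin{equation}\label{eq:support}
\text{no certificate vanishes on a line.}
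\end{equation}
By Theorem~\ref{thm:hall} and~\eqref{eq:support}, there is a certificate with values $\pm1$, and we fix one such certificate $y$. A line $M$ is \emph{red} if $y(M)=-1$ and \emph{blue} otherwise; an edge has the color of its line. A vertex $x$ is \emph{tight} if $s(x)=0$ and \emph{slack} otherwise. A line is \emph{thin} if it has exactly two tight vertices. Let $F$ be the graph on the tight vertices in which two vertices are adjacent if they lie on a common thin line.

\begin{lemma}\label{lem:basic}
The following statements hold.
\begin{enumerate}
\item[(a)] There is exactly one more red line than there are blue lines. Let $S$ be exact on all lines other than $M$. If $M$ is red, then $S$ is a stable set of tight vertices disjoint from $M$. If $M$ is blue, then $|S\cap M|\ge2$.
\item[(b)] Every vertex lies in a red flat edge.
\item[(c)] $F$ is a forest.
\end{enumerate}
\end{lemma}

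\begin{proof}
(a) For such a set $S$, equation~\eqref{eq:count} reads
\[
\sum_{L}y(L)+y(M)\bigl(|S\cap M|-1\bigr)=\sum_{x\in S}s(x)\ge0 .
\]
If $M$ is red, this forces $\sum_L y(L)=-1$, $S\cap M=\emptyset$, and $s=0$ on $S$. If $M$ is blue, it forces $|S\cap M|\ge 2$.

(b) An exact set of $H-x$ is exact on all lines of $H$, except that it may miss flat edges at $x$. If none of these were red, the left side of~\eqref{eq:count} would be negative.

(c) A cycle $C$ of $F$ is clean in $H$, and hence even. Let $z$ take the values $1$ and $-1$ alternately on the lines of the edges of $C$, and $0$ on all other lines. Then $\sum_Mz(M)=0$, and $\sum_{M\ni x}z(M)=0$ for each tight vertex $x$.

Suppose that a slack vertex $x$ lies on the lines of at least two edges of $C$. These edges are pairwise disjoint. The subpath of $C$ between two consecutive ones forms a clean cycle with $x$, so it is even, and the two lines have opposite values of $z$. Hence $|\sum_{M\ni x}z(M)|\le1$ for every slack vertex $x$. It follows that both $y+z$ and $y-z$ are certificates, contrary to~\eqref{eq:support}.
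\end{proof}

The next lemma is the main step. It shows that big lines enter the certificate only through the requirement that the set be stable.

\begin{lemma}\label{lem:red}
Every red line is a flat edge.
\end{lemma}

\begin{proof}
Suppose that $L$ is a red line with $k\ge3$ vertices. Let $H$ have $n$ vertices and $m=2\rho-1$ lines, of which $\rho$ are red. Consider the $m$ convex sets
\[
\Bigl\{\xi\in\mathbb R^{V(H)}:\ \xi\ge0,\ \sum_{x\in M}\xi_x=1\Bigr\},\qquad M\text{ a line.}
\]
Any $m-1$ of them have a common point. All $m$ of them do not, since such a point would give $\sum_My(M)=\sum_xs(x)\xi_x\ge0$. By Helly's theorem, $m\le n+1$. On the other hand, at most $\rho-1$ red flat edges cover all vertices, so $n\le2\rho-2=m-1$. Equality therefore holds: $L$ is the only big red line, and the red flat edges form a perfect matching.

For $v\in L$, let $vw_v$ be the red flat edge at $v$. Choose a set $S$ exact on all lines but $L$, and sets $S_v$ exact on all lines but $vw_v$. By Lemma~\ref{lem:basic}(a), these are stable sets of tight vertices, $w_v\in S\setminus S_v$, and $S_v\cap L=\{f(v)\}$ for some $f(v)\ne v$.

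Let $Z\subseteq L$ be the vertex set of a cycle of the map $f$, and let $Y=S\cup\bigcup_{v\in Z}S_v$. We claim that $Y=V(H)$. Otherwise, $H[Y]$ has a strong stable set $S'$. It is exact on each line with at least two vertices in $Y$, and these lines include $L$ and all $vw_v$ with $v\in Z$. Each remaining line meets $S$ and all $S_v$ with $v\in Z$ in one and the same vertex. That vertex is isolated in $H[Y]$, so it belongs to $S'$. Thus $S'$ is exact in $H$, a contradiction.

By the claim, all vertices are tight and $Z=L$, so $f$ is a cyclic permutation of $L$. Each vertex of $L$ lies in exactly two blue lines, and each other vertex in exactly one. Moreover, the red lines and the blue lines have the same total size, which gives
\begin{equation}\label{eq:k}
\sum_{M\text{ blue}}(|M|-2)=2+\sum_{M\text{ red}}(|M|-2)=k .
\end{equation}

Let $v\in L$, and let $D$ be the component of the bipartite graph $H[S\triangle S_v]$ containing $f(v)$. Then $w_v\in V(D)$, since otherwise $S\triangle V(D)$ would be exact. Let $P_v$ be an induced path in $D$ from $w_v$ to $f(v)$. It is odd and $v$ is adjacent to both its ends, so $v$ forms a triangle with an edge $b_va_v$ of $P_v$, where $b_v$ is the end closer to $w_v$. As $P_v$ has only one vertex in $L$, this triangle lies in a blue line meeting $L$ only in $v$. These $k$ lines are distinct. By~\eqref{eq:k}, they are triangles, and they are the only big blue lines. Thus the second blue line at $v$ is a flat edge $vx_v$, and $x_v\in S$.

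The graph $H-L$ has maximum degree at most two, its adjacent edges have different colors, and each of its edges has exactly one end in $S$. Its vertices of degree less than two are the vertices $w_u$ and $x_u$ with $u\in L$, all of which lie in $S$. Hence the component $A_v$ of $w_v$ is an even path. It starts at $w_v$ with a blue edge and so ends with a red edge. Its other end is therefore not of the form $w_u$, and the paths $A_v$ are pairwise disjoint.

The path $P_v-f(v)$ lies in $A_v$ and contains $a_v$ and $b_v$. Its last vertex is a neighbor of $f(v)$. Since $w_{f(v)}$, $a_{f(v)}$, and $b_{f(v)}$ lie on $A_{f(v)}$, that vertex is $x_{f(v)}$. Let $E_v$ be the path formed by the edge $va_v$ and $P_v[a_v,f(v)]$. The edge $b_va_v$ is blue, so $a_v\notin S$ and $E_v$ is odd. The paths $E_v$ have disjoint interiors and avoid all vertices $b_u$, and all edges of $E_v$ except $va_v$ are flat.

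If $k=3$, the three paths $E_v$ form a clean odd cycle. If $k\ge4$, two of them are disjoint, and together with the clique on their four ends they form an eye mask that is a proper clean subgraph of $H$. The first case contradicts balancedness and the second contradicts criticality.
\end{proof}

Let $t(M)$ be the number of tight vertices of a line $M$, and $r(x)$ the number of red lines containing a vertex $x$.

\begin{lemma}\label{lem:excess}
Every blue line $M$ satisfies $t(M)\ge2$, and
\[
\sum_{M\text{ blue}}(t(M)-2)+\sum_{x\text{ slack}}r(x)=2 .
\]
\end{lemma}

\begin{proof}
If $t(M)=0$, changing $y(M)$ to $0$ yields a certificate. If $M$ has exactly one tight vertex $x$, then changing $y$ to $0$ on $M$ and on a red edge at $x$ yields a certificate. Both contradict~\eqref{eq:support}. If there are $\rho$ red lines, then Lemma~\ref{lem:red} gives
\[
\sum_{M\text{ blue}}t(M)=\sum_{x\text{ tight}}r(x)=2\rho-\sum_{x\text{ slack}}r(x),
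\]
and there are $\rho-1$ blue lines.
\end{proof}

A \emph{terminal} is a pair consisting of a tight vertex and a non-thin line through it. At every tight vertex, pair the red lines with the blue lines arbitrarily. Following these pairs splits the edges of $F$ into trails with alternating colors. As $F$ is a forest, the trails are paths, and each joins two terminals. If two terminals at one vertex are paired with each other, we regard them as joined by a path of length zero. We call all these paths \emph{threads}.

Every terminal is an end of exactly one thread, and two threads share at most one vertex. A thread joining two terminals on blue lines is odd, and a thread joining a terminal on a blue line to one on a red line is even.

\begin{lemma}\label{lem:parity}
Let $M$ be a non-thin line.
\begin{enumerate}
\item[(a)] A path of $F$ that joins two vertices of $M$ and contains no third one is odd.
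\item[(b)] Suppose that $M$ has exactly three tight vertices $p,q,v$. Let $Q$ be an odd path of $F$ from $p$ to $q$, and let $R$ be a path of $F$ that starts at $v$ and shares no edge with $Q$. If $R$ meets $Q$, then their only common vertex is an end $z$ of $Q$, and $R[v,z]$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the path and the edge between its ends form a clean cycle. In (b), the common vertex $z$ is unique because $F$ is a forest. If $z\in Q^*$, then one of the paths from $v$ through $z$ to $p$ and to $q$ is even, contrary to (a). So $z$ is an end of $Q$, and (a) applies to $R[v,z]$.
\end{proof}

\begin{lemma}\label{lem:tight}
If all vertices are tight, then $H$ is an eye mask, an odd prism, or a handcuff.
\end{lemma}

\begin{proof}
Here $F$ consists of the flat edges. By Lemma~\ref{lem:excess}, the big lines are either a single clique of size four or two triangles $T_1,T_2$. All threads are odd. If two threads meet, their common vertex cuts each into an even part, possibly of length zero, and an odd part. The two even parts form an even path between two terminals, which avoids the other two ends of these threads. Call it their \emph{even link}.

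In the case of a clique of size four, there are two threads. An even link would contradict Lemma~\ref{lem:parity}(a), so they are disjoint and $H$ is an eye mask. In the case of two triangles, there are three threads. If they are pairwise disjoint, $H$ is an odd prism or a handcuff.

Suppose that one thread $R$ is disjoint from the other two, and that these two meet. If both ends of $R$ are in the same triangle, then Lemma~\ref{lem:parity}(b), applied to the other triangle, shows that $H$ is a handcuff. Otherwise, $R$ joins $T_1$ to $T_2$. By Lemma~\ref{lem:parity}(a), so does the even link of the other two threads. This link, $R$, and one edge from each triangle form a clean odd cycle, a contradiction.

It remains to consider the case that $F$ is a tree. Two vertices of $T_i$ are on the same side of its bipartition. By Lemma~\ref{lem:parity}(a), the path between them passes through the third vertex $p_i$, which is on the other side. Since the threads are odd, each side carries three terminals, so $p_1$ and $p_2$ are on opposite sides. The two vertices of $T_i\setminus\{p_i\}$ lie in different components of $F-p_i$. Name them $q_i,v_i$ so that the component $C_i$ containing $q_i$ does not contain $p_{3-i}$. Then $V(C_1)\cup\{p_1\}$ and $V(C_2)\cup\{p_2\}$ are disjoint, and so are the odd paths $Q_i$ of $F$ from $p_i$ to $q_i$.

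Exactly one thread leaves $C_1$, so $C_1$ carries an odd number of terminals. It contains $q_1$ but none of $p_1,v_1,p_2,q_2$, and hence it does not contain $v_2$. Similarly, $C_2$ contains neither $v_1$ nor $v_2$. Thus the path $P$ of $F$ from $v_1$ to $v_2$, which is odd, avoids $C_1$ and $C_2$. Now $T_1,T_2,Q_1,Q_2,P$ form a clean handcuff, which equals $H$ by criticality.
\end{proof}

\begin{lemma}\label{lem:slack}
If some vertex is slack, then $H$ is a padlock.
\end{lemma}

\begin{proof}
Let $x$ be slack. By Lemma~\ref{lem:basic}(b), it lies in at least two blue lines. Say that $x$ \emph{sees} an edge of $F$ if it lies on the line of that edge; such an edge is blue. The vertex $x$ sees at most one edge of each thread. Indeed, the part of a thread between two consecutive such edges would be odd and would form a clean odd cycle with $x$.

If the second sum in Lemma~\ref{lem:excess} equals $2$, then all blue lines are thin and there are at most two terminals. So there is at most one thread, although $x$ sees two edges, a contradiction. Hence $x$ is the only slack vertex, it lies in a single red edge $xw$, and there is a single non-thin blue line $M$, with three tight vertices $p,q,v$. We may assume that the two threads are an odd path $Q$ from $p$ to $q$ and an even path $R$ from $v$ to $w$. By Lemma~\ref{lem:parity}(b), we may also assume that $V(Q)\cap V(R)\subseteq\{p\}$, with $R[v,p]$ odd if $p$ lies on $R$.

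Suppose that $x$ sees an edge $ab$ of $Q$, with $a$ closer to $p$. This edge is blue, so $Q[p,a]$ and $Q[b,q]$ are odd. Then $x\notin M$, since otherwise $x$ and $Q[b,q]$ form a clean odd cycle. So $x$ also sees an edge $cd$ of $R$, with $c$ closer to $v$, and $R[v,c]$ is odd. If $p$ lies on $R[v,c]$, then $x$, $Q[a,p]$, and $R[p,c]$ form a clean odd cycle. If it does not, then $x$, $Q[b,q]$, the edge $qv$, and $R[v,c]$ form one. Thus $x$ sees no edge of $Q$.

Consequently, $x\in M$ and $x$ sees exactly one edge $cd$ of $R$, with $c$ closer to $v$. The cycle formed by $x$ and $R[v,c]$ is odd, so it is not clean. This means that $p$ lies on $R[v,c]$. Also $p\ne c$, since the lines $M$ and $\{x,c,d\}$ share only $x$. Therefore $H$ is a padlock with
\[
(p_1,q_1,v_1)=(x,d,c),\quad (p_2,q_2,v_2)=(p,q,v),\quad Q_2=Q,\quad P=R[c,v],
\]
where $Q_1$ consists of the edge $xw$ and the even path $R[w,d]$.
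\end{proof}

\restate{thm:main}{A diamond-free graph is strongly perfect if and only if none of its clean subgraphs is an obstruction.}

\begin{proof}
If an obstruction $H$ is clean in $G$, then $G[V(H)]$ has no strong stable set, by Fact~\ref{fact:clean} and Lemma~\ref{lem:obstruction}. Conversely, if $G$ is not strongly perfect, then some induced subgraph has no exact set, so $G$ has a critical clean subgraph. If that subgraph is not balanced, it is an odd cycle of length at least five. Otherwise, Lemma~\ref{lem:tight} or Lemma~\ref{lem:slack} applies.
\end{proof}

\begin{proposition}\label{prop:minimal}
Every obstruction is critical.
\end{proposition}

\begin{proof}
It suffices to show that if an obstruction $H'$ is clean in an obstruction $H$, then $H'=H$. This is clear if $H$ is a cycle. Otherwise, a clean cycle of $H$ is a hole of an odd prism, a cycle $Q_i+p_iq_i$, a cycle of the bipartite graph $P+p_1v_1+p_2v_2$, or, in a padlock, the cycle formed by $p_1$ and $P[v_1,p_2]$. All these are even, so $H'$ is not a cycle.

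The flat edges of an obstruction other than a cycle form a forest. Its vertices of odd degree are those lying in exactly one big line, together with $p_1$ in the case of a padlock. The edge set of a subgraph of a forest is determined by its vertices of odd degree. So if $H'$ has the same big lines as $H$, then $H'=H$. In the only other case, $H$ is a padlock, and $H'$ either is an eye mask or has as its big lines $T_1$ and another triangle through $p_1$. The former is impossible because every path of flat edges between two vertices of $T_2\cup\{p_1\}$ contains $p_2$. In the latter, $q_1$ would be the only vertex of odd degree in a subgraph of $Q_1$.
\end{proof}

\section{Consequences}

\subsection{Stable sets meeting all flat edges}

\restate{thm:flat}{A diamond-free graph is strongly perfect if and only if every induced subgraph $H$ has a stable set meeting all flat edges of $H$.}

\begin{proof}
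A strong stable set meets all flat edges. If $G$ is not strongly perfect, it has a clean obstruction by Theorem~\ref{thm:main}. The flat edges of the obstruction remain flat in the subgraph induced by its vertices, and Lemma~\ref{lem:obstruction} applies.
\end{proof}

Call a set $X\subseteq V(G)$ \emph{bad} if $G[X]$ has no stable set meeting all its flat edges. Testing whether a given set is bad is an instance of {\sc 2-Sat}.

\subsection{Testing strong perfection in the class of diamond-free graphs}

We begin with a way to find a single path of prescribed parity.

\begin{lemma}\label{lem:oddpath}
Given two vertices of a balanced diamond-free graph, one can find in polynomial time a clean odd path between them, or decide that there is none.
\end{lemma}

\begin{proof}
Join the two vertices by a new path of length four. The new graph is diamond-free, and its clean odd cycles are exactly the unions of the new path with a path as required. Theorem~\ref{thm:known}(a) decides whether such a cycle exists. To find one, delete vertices and edge sets of lines for as long as the graph remains unbalanced.
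\end{proof}

A \emph{cap} $(C;p,q,v)$ consists of a hole $C$, an edge $pq$ of $C$, and a vertex $v$ outside $C$ whose neighbors on $C$ are exactly $p$ and $q$. For a cap we write $C^*=V(C)\setminus\{p,q\}$. In the next two lemmas, $G$ is a graph with no odd hole and no induced odd prism, and $(C;p,q,v)$ is a cap in $G$. A \emph{prism} is defined like an odd prism, without the parity condition.

\begin{lemma}\label{lem:attach}
Let $Z$ be a connected set that avoids $V(C)\cup\{v\}$ and contains a neighbor of $v$. Suppose that exactly one vertex $x\in Z$ has a neighbor in $C^*$, and that $pqv$ is the only triangle of $G[V(C)\cup Z\cup\{v\}]$ containing $p$ or $q$. Then $p$ and $q$ have no neighbor in $Z$, and $x$ has exactly two neighbors on $C$, which are adjacent. Moreover, every induced path $R$ from $v$ to $x$ in $G[Z\cup\{v\}]$ forms with $C$ an induced prism whose three paths are even.
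\end{lemma}

\begin{proof}
Let $Q$ be the odd path $C-pq$, traversed from $p$, and let $a$ and $b$ be the first and last neighbors of $x$ in $Q^*$. The cycle formed by $R$ and $Q[a,p]$ induces a triangle-free graph, so it is even. The same holds for $R$ and $Q[b,q]$. Hence $Q[p,a]$, $Q[b,q]$, and $R$ have the same parity, and $Q[a,b]$ is odd. If $a$ and $b$ were non-adjacent, replacing $Q[a,b]$ in $C$ by $a,x,b$ would give an odd cycle inducing a triangle-free graph. So they are adjacent.

Suppose that $p$ has a neighbor in $Z$, and take an induced path from $p$ to $x$ in $G[Z\cup\{p\}]$. It closes into a cycle through $Q[a,p]$, and into another one through $Q[b,q]$ and $qp$. These cycles have different parities and both induce triangle-free graphs, a contradiction. By symmetry, $q$ has no neighbor in $Z$. Thus $C$ and $R$ form an induced prism. Its paths have the same parity, so they are even.
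\end{proof}

\begin{lemma}\label{lem:separation}
Suppose that $pqv$ is the only triangle of $G$ containing $p$ or $q$. Let $Y$ be a connected set that avoids $V(C)\cup\{v\}$, contains a neighbor of $v$, and has no vertex forming a triangle with an edge of $C$.
\begin{enumerate}
\item[(a)] If $(C';p,q,v)$ is a cap in which $p$ and $q$ have the same neighbors on $C'$ as on $C$, then $Y$ is anticomplete to $C'^*$.
\item[(b)] If $Y$ contains a neighbor of $p$, then $Y$ and $C^*$ lie in different components of $G-\{p,q,v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
First, $Y$ is anticomplete to $C^*$. Otherwise, take a shortest path in $Y$ from a neighbor of $v$ to a vertex with a neighbor in $C^*$. By Lemma~\ref{lem:attach}, its last vertex forms a triangle with an edge of $C$.

If (b) fails, add to $Y$ the interior of a shortest path from $Y$ to $C^*$ in $G-\{p,q,v\}$. The resulting set satisfies the hypotheses of Lemma~\ref{lem:attach} and contains a neighbor of $p$, a contradiction.

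Suppose that (a) fails. Since $v$ has no neighbor in $C'^*$, there is a path in $Y\setminus V(C')$ that starts at a neighbor of $v$ and whose last vertex $x$ is its only vertex with a neighbor in $C'^*$. Lemma~\ref{lem:attach} gives an induced prism with triangles $pqv$ and $abx$ and three even paths: $A\subseteq C'$ from $p$ to $a$, $B\subseteq C'$ from $q$ to $b$, and $R$ from $v$ to $x$, with $V(R)\subseteq Y\cup\{v\}$. Let $D$ be the hole formed by $A$ and $R$.

The ends of the path $C^*$ lie in $B^*$ and $A^*$. Follow it from its end in $B^*$ to the first vertex $w$ with a neighbor in $A-p$, and let $W$ be the set of vertices traversed. Then $W$ avoids $A$ and contains no neighbor of $p$. As $W\subseteq C^*$, it is anticomplete to $V(R)$; in particular, $b\notin W$.

Apply Lemma~\ref{lem:attach} to the cap $(D;p,v,q)$ and the set $W$. It shows that the neighbors of $w$ on $D$ are the ends of an edge $cd$ of $A$, and that $A[p,c]$ is even, where $c$ is the end closer to $p$. Hence $A[d,a]$ is odd. In particular, $d\ne a$, so $a$ has no neighbor in $W$. Since $B^*$ is anticomplete to $V(D)$, Lemma~\ref{lem:attach} also applies to the cap $(D;a,x,b)$ and the connected set $W\cup B^*$. It shows that $A[d,a]$ is even, a contradiction.
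\end{proof}

From now on, $G$ is the diamond-free input graph. A \emph{frame} is a pair $(U,J)$, where $J$ is a subgraph of $G$ with at most $16$ vertices and $U\subseteq V(J)$. The clean subgraph $G(U,J)$ is obtained from $G$ by deleting
\begin{itemize}
\item the edges of every line that meets $U$ and contains no edge of $J$, and
\item every vertex outside $V(J)$ that lies on a line containing an edge of $J$.
\end{itemize}
Let $H$ be a clean obstruction in $G$ other than a cycle. Its own frame is obtained by taking for $U$ the union of the big lines of $H$, and for $J$ the graph formed by the edges of $H$ with an end in $U$. Here $|U|\le6$ and $U$ has at most ten further neighbors in $H$. Since $H$ is clean, the definitions give the following.

\begin{fact}\label{fact:frame}
If $(U,J)$ is the frame of $H$, then $H$ is a clean subgraph of $G(U,J)$, and each vertex of $U$ has the same neighbors in both graphs. In particular, every triangle of $G(U,J)$ meeting $U$ lies in a big line of $H$.
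\end{fact}

\medskip\noindent\textbf{Algorithm 1} (Recognition of strongly perfect diamond-free graphs).
\begin{enumerate}
\item If $G$ is not balanced, return ``No''.
\item For every frame $(U,J)$, let $G_0=G(U,J)$ and do the following.
\begin{enumerate}
\item If $G_0$ has an induced odd prism, return ``No''.
\item For every two vertices $a,b\in V(J)\setminus U$, fix a shortest path $R(a,b)$ between them in $G_0-(V(J)\setminus\{a,b\})$, if there is one.
\item For every two of these paths $R_1,R_2$, let $X=U\cup V(R_1)\cup V(R_2)$.
\begin{enumerate}
\item If $X$ is bad, return ``No''.
\item Form $G_1$ from $G_0$ by deleting the edges of the big lines contained in $U$, and all vertices outside $U$ that lie on $R_1\cup R_2$ or have a neighbor there.
\item For every two vertices of $U$, find a clean odd path $P'$ between them in $G_1$, if there is one. If $X\cup V(P')$ is bad, return ``No''.
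\end{enumerate}
\end{enumerate}
\item Return ``Yes''.
\end{enumerate}

For the next three lemmas, assume that $G$ is balanced and not strongly perfect. Define the \emph{size} of a clean subgraph as its number of vertices plus its number of lines. A \emph{minimum obstruction} is a clean subgraph of least size among those with no exact set. It is critical and balanced, so it is an obstruction other than a cycle. Let $H$ be a minimum obstruction with frame $(U,J)$, and let $G_0=G(U,J)$. Adjacency refers to $G_0$ below.

\begin{lemma}\label{lem:induced}
Every component of $H-U$ is an induced path of $G_0$.
\end{lemma}

\begin{proof}
The components are paths of flat edges of $H$. Suppose that one of them has a chord, lying in a line $M$ of $G_0$. Then $M$ contains no edge of $H$, and $M\cap U=\emptyset$ by Fact~\ref{fact:frame}. Let $R$ be a subpath of the component that joins two vertices of $M$ and contains no third one. It forms a clean cycle with the edge between its ends, so it is odd.

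If $M$ contains no other vertex of $H$, replace $R$ by that edge. This gives a smaller clean subgraph with no exact set, a contradiction. So let $x\in(M\cap V(H))\setminus V(R)$. Color the lines of $H$ as in Section~\ref{sec:char}. The vertex $x$ lies in exactly two lines of $H$, both flat edges, and one of them, say $g$, is blue. Obtain $H'$ from $H$ by deleting the edge $g$ and making $M\cap V(H)$ a clique. Then $H'$ is clean and has the same size as $H$.

An exact set of $H'$ would contain both ends of $g$, by Lemma~\ref{lem:basic}(a), and also an end of $R$. It would thus have two vertices in $M$, which is impossible. So $H'$ is a minimum obstruction. Its big lines are those of $H$ and one more, disjoint from them. But no obstruction has three big lines, or two disjoint big lines one of which has size four.
\end{proof}

\begin{lemma}\label{lem:prism}
If $H$ is an odd prism, then it is induced in $G_0$.
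\end{lemma}

\begin{proof}
Suppose that a line $M$ of $G_0$ contains a chord of $H$. By Fact~\ref{fact:frame} and Lemma~\ref{lem:induced}, $M$ avoids $U$ and has at most one vertex on each $P_i$. Say it contains $x_1\in P_1^*$ and $x_2\in P_2^*$. The paths $P_1[a_1,x_1]$ and $P_2[a_2,x_2]$ form a clean cycle, so they have the same parity. If $M$ meets $P_3$ as well, the same argument applies to every pair of paths, and $M\cap V(H)$ forms a smaller clean odd prism with one of the two triangles. Otherwise, $P_1[a_1,x_1]$, $P_2[x_2,b_2]$, and $P_3$ form a clean odd cycle.
\end{proof}

An eye mask, handcuff, or padlock may admit several choices of the named vertices and paths in its definition. We call each choice a \emph{description}.

\begin{lemma}\label{lem:replace}
Suppose that $G_0$ has no induced odd prism, fix a description of $H$, and let $i\in\{1,2\}$. Then $H$ has a description with the same path $Q_{3-i}$ such that, if $a$ and $b$ are the ends of the path $Q_i^*$, then $V(R(a,b))$ is anticomplete to $V(H)\setminus(U\cup V(Q_i))$. Replacing $Q_i^*$ by $R(a,b)$ gives a minimum obstruction with the same frame.
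\end{lemma}

\begin{proof}
Write $p,q,v,Q$ for $p_i,q_i,v_i,Q_i$, where $v=p_{3-i}$ for an eye mask. For an eye mask or a handcuff, let $W=\{q_{3-i}\}$. For a padlock, let $W=\{q_2,v_2\}$ if $i=1$ and $W=\{p_1\}$ if $i=2$. By Fact~\ref{fact:frame}, $pqv$ is the only triangle of $G'=G_0-W$ containing $p$ or $q$.

By Fact~\ref{fact:frame} and Lemma~\ref{lem:induced}, $C=Q+pq$ is a hole and $(C;p,q,v)$ is a cap in $G'$. The path $R(a,b)$ exists and is no longer than $Q^*$. Its interior has no neighbor in $U$. So together with $p$ and $q$ it forms a hole $C'$, and $(C';p,q,v)$ is also a cap in $G'$. Let $H'=H-V(Q)-W$. Since $H$ is clean, no vertex of $H'-v$ forms a triangle with an edge of $C$.

If $H'$ is connected, every component of $H'-v$ contains a neighbor of $v$, and the first assertion follows from Lemma~\ref{lem:separation}(a). This covers eye masks, padlocks with $i=1$, and handcuffs in which $p\notin V(P)$ or $p_{3-i}$ lies on $P[v,p]$.

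In the remaining cases, $p$ lies on $P$, the odd path $D=P[v,p]$ is disjoint from $Q_{3-i}$, and $H'$ has exactly two components: $D-p$ and a component with vertex set $Y$, say. The set $D^*$ contains neighbors of both $v$ and $p$. By Lemma~\ref{lem:separation}(b), $D^*$ and $Q^*$ lie in different components of $G'-\{p,q,v\}$. At most one of these two components meets $Y$. Exchanging the roles of $(q,Q)$ and $(v,D)$ gives another description with the same $Q_{3-i}$, $W$, and $Y$. So we may assume that the component containing $Q^*$ does not meet $Y$. This component contains $R(a,b)$, which is therefore anticomplete to $Y\cup D^*$. This proves the first assertion.

The hole $C'$ is even, so the replacement gives an obstruction with the same frame and no larger size. It is clean: the triangles meeting $U$ are described by Fact~\ref{fact:frame}, and no other triangle on its vertex set contains a vertex of $R(a,b)$.
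\end{proof}

\restate{thm:algo}{Strong perfection of a diamond-free graph can be tested in polynomial time.}

\begin{proof}
There are $O(|V(G)|^{16})$ frames, and the lines of a diamond-free graph are obtained by extending each edge to a maximal clique. By Theorem~\ref{thm:known} and Lemma~\ref{lem:oddpath}, Algorithm~1 runs in polynomial time. It returns ``No'' only if $G$ has a clean obstruction or a bad set, and then $G$ is not strongly perfect.

Conversely, suppose that $G$ is not strongly perfect and that the algorithm returns ``Yes''. Then $G$ is balanced. Let $H$ be a minimum obstruction, and consider the iteration for its frame $(U,J)$. The graph $G_0$ has no induced odd prism, so by Lemma~\ref{lem:prism}, $H$ is an eye mask, a handcuff, or a padlock. Apply Lemma~\ref{lem:replace} with $i=1$, and then to the resulting obstruction with $i=2$. We may thus assume that $Q_1^*$ and $Q_2^*$ are paths $R_1$ and $R_2$ fixed in step~2(b), and that each of them is anticomplete to the rest of $H-U$.

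Consider step~2(c) for these two paths. If $H$ is an eye mask, then $X=V(H)$ is bad, a contradiction. Otherwise, $P$ is a clean odd path from $v_1$ to $v_2$ in $G_1$, so the algorithm finds such a path $P'$.

All edges of $Q_1$, $Q_2$, and $P'$ are flat in $G_0[X\cup V(P')]$. Indeed, a triangle meeting $U$ lies in a big line of $H$, and such a line contains none of these edges. A triangle avoiding $U$ lies in one of the pairwise anticomplete sets $V(R_1)$, $V(R_2)$, and $V(P')\setminus U$; but $R_1$ and $R_2$ are induced paths and $P'$ is clean. Since $G_0$ is clean in $G$, the same edges are flat in $G[X\cup V(P')]$.

A stable set meeting all these edges would contain $p_i$ or $q_i$ for each $i$, and also one of $v_1,v_2$. This is impossible, so $X\cup V(P')$ is bad, a contradiction.
\end{proof}

\section{Conclusion}

Strong perfection of diamond-free graphs is governed by five families of clean subgraphs, each having at most two maximal cliques of size at least three, and it can be tested in polynomial time. We have not optimized the running time, and the exponent is large; an algorithm that avoids enumerating frames would be of interest. Theorem~\ref{thm:main} gives all obstructions that are minimal as clean subgraphs, but it does not single out the sets of chords that produce minimal forbidden \emph{induced} subgraphs. Finally, it is natural to ask for a common generalization of Theorem~\ref{thm:main} and Wang's theorem, for instance to dart-free graphs, which include both diamond-free and claw-free graphs.

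\end{document}
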